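\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\gD}{\mathbf{\Delta}}
\newcommand{\gT}{\mathbf{\Theta}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Growth of spectral projectors]{Growth of spectral projectors
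of irregular ordinary differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Minkin proved that a two-point boundary value problem is Birkhoff-regular
if its root functions form an unconditional basis. We find the sharp
quantitative form of this theorem. If a problem of order $n$ is not regular,
then every finite-dimensional spectral projector $P$ satisfies
$\norm{P}\ge c\sqrt{R/\log(R+2)}$, where $R^n$ is the largest modulus of an
eigenvalue belonging to $P$.

The coefficients are merely summable. Nothing is assumed about completeness,
multiplicities, the location of the eigenvalues or the rank of $P$. For every
$n\ge4$ the bound is attained, the logarithm included. For $n=3$ the exponent
$1/2$ is exact.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Spectral projectors.}
Let $n\ge2$ and $D=-id/dx$. We study the operator $L$ in $L^2(0,1)$ generated
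by the expression
\begin{equation}\label{eq-l}
 l(y)=D^ny+\sum_{k=0}^{n-2}p_k(x)D^ky,\qquad p_k\in L^1(0,1),
\end{equation}
and by $n$ independent two-point boundary conditions. The conditions can
always be written in the normalized form \cite{sal68}
\begin{equation}\label{eq-bc}
 \bu_m^0D^my(0)+\bu_m^1D^my(1)+\text{lower order terms}=0,
 \qquad m=0,\dots,n-1.
\end{equation}
Here $(\bu_m^0\ \bu_m^1)$ is an $r_m\times2$ matrix of rank
$r_m\in\{0,1,2\}$, and $\sum r_m=n$. We assume throughout that the resolvent
set of $L$ is not empty, so that the spectrum is discrete.

By a \emph{spectral projector} we mean any nonzero projector $P$ of finite
rank which commutes with the resolvent. The Riesz projector of any finite
nonempty set of eigenvalues is an example. Put
\[
 R(P)=\max\bigl\{\abs{\lambda}^{1/n}:\ \lambda
 \text{ is an eigenvalue of $L$ on the range of }P\bigr\}.
\]

Minkin's theorem \cite{min04} derives Birkhoff regularity from two
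hypotheses: the root functions are complete, and \emph{all} Riesz projectors
are uniformly \emph{bounded}. Our aim is to find how much of this is needed.
We show that completeness can be dropped, that a single sequence of projectors
with $R(P)\to\infty$ suffices, and that their norms may grow at any rate
$o(\sqrt{R/\log R})$. For $n\ge4$ the symbol $o$ cannot be replaced by $O$.

\subsection{Paper outline.}
Section \ref{sec:old} recalls regularity and earlier work, and section
\ref{sec:green} collects elementary facts about Green's function. The results
are stated in section \ref{sec:main}. The main theorem is proved in sections
\ref{sec:loc}--\ref{sec:proof}, and its sharpness in section \ref{sec:sharp}.

\subsection{Notations.}
Positive constants $C,c$, and those implied by $O(\cdot)$ and $\asymp$, depend
only on $L$ unless otherwise stated. We also use the following notation:
\begin{itemize}
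\item bvp -- boundary value problem; fss -- fundamental system of solutions;
\item $q=\lfloor n/2\rfloor$, $q'=n-q$;
\item $\ve_j=\exp(2\pi ij/n)$, where $j$ is taken modulo $n$; the index $j$ is
called \emph{real} if $\ve_j=\pm1$;
\item $\abs{\cdot}$ -- the norm of a numerical vector or matrix;
\item $\norm{\cdot}$ -- the $L^2$ norm or the corresponding operator norm;
\item $\chi_J$ -- multiplication by the indicator function of $J$.
\end{itemize}

\section{Regular and irregular bvps.}\label{sec:old}
\subsection{Birkhoff regularity.}
Let $\cB$ be the space of pairs $w=(w^0,w^1)\in\Cb^n\times\Cb^n$ such that
\begin{equation}\label{eq-B}
 \bu_m^0\sum_kw^0_k\ve_m^k+\bu_m^1\sum_kw^1_k\ve_m^k=0,\qquad m=0,\dots,n-1.
\end{equation}
It is invariant under the simultaneous cyclic shift of $w^0$ and $w^1$.
Birkhoff's regularity determinants are minors of the system \eqref{eq-B}, and
the usual definition \cite{nai,sal68,min04} takes the following form.

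\begin{definition}\label{def-reg}
$L$ is \emph{Birkhoff-regular}, $L\in(R)$, if neither for $j=q$ nor for $j=q'$
does $\cB$ contain a nonzero pair supported in $[0,j-1]\times[j,n-1]$.
\end{definition}

Here the first interval refers to the support of $w^0$ and the second to that
of $w^1$.

\subsection{Unconditional bases.}
\begin{oldtheorem}[Kesel'man, Mikhailov, Shkalikov \cite{kes64,mikh62,shk79}]
\label{thm-A}
If $L\in(R)$, then its root subspaces form an unconditional basis with
parentheses.
\end{oldtheorem}

\begin{oldtheorem}[Minkin \cite{min04,min06}]\label{thm-B}
If the root functions of $L$ form an unconditional basis, then $L\in(R)$.
\end{oldtheorem}

Shiryaev and Shkalikov \cite{shsh07} stated, with an outline of the proof, the
extension of theorem \ref{thm-B} to parentheses containing at most two
functions. In these works the basis property serves to estimate the resolvent
on the whole space, and regularity is deduced from that estimate.

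\subsection{Norms of projectors.}
Growth of the projectors has been studied for special irregular problems. Lang
and Locker \cite{ll90} treated $l(y)=D^2y$, and Pelloni and Smith \cite{ps12}
certain problems for $D^ny$. Minkin \cite{min04} expressed the norms of the
projectors of simple eigenvalues of odd order dissipative operators in terms
of $\Im\lambda^{1/n}$. Makin \cite{mak12} considered a class of degenerate
Sturm--Liouville problems. For an eigenvalue $\varrho^2$ of multiplicity $m$
with bounded $\Im\varrho$, he bounded the Hilbert--Schmidt norm of the
projector from below by $\abs{\varrho}C^{-m}$.

These results concern projectors of individual eigenvalues. They do not
control sums of such projectors, in which cancellation may occur. Moreover, no
asymptotics of the spectrum is available for a general irregular bvp.

\section{Green's function.}\label{sec:green}
\subsection{Change of scale.}
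Let $T$ be large. A unitary dilation turns $T^{-n}L$ into an operator of the
same form on $I=[0,T]$. We call this \emph{the scale $T$} and keep the letters
$L,l,p_k$. The space $\cB$ and the norms of projectors do not change. Put
\[
 d(x)=\min(x,T-x),\quad H=\frac{\log T}{T},\quad
 p(x)=\sum_k\bigl(\abs{p_k(x)}+\abs{p_k(T-x)}\bigr).
\]
Let $\Gamma y\in\Cb^{2n}$ consist of the numbers $D^my(0),D^my(T)$, $m<n$. The
boundary conditions read $U\Gamma y=0$, and
\begin{equation}\label{eq-small}
 \int_Ip\,dx\le C/T,\qquad U=U_0+O(1/T).
\end{equation}
Here $U_0$ is the fixed $n\times2n$ matrix of rank $n$ formed by the leading
terms of \eqref{eq-bc}. The \emph{maximal domain} consists of all
$y\in W_1^n(I)$ with $l(y)\in L^2(I)$.

\subsection{Particular solution and fss.}
Let $\lambda=z^n$, where
\[
 1/8\le\abs z\le8,\qquad h=h(z):=\min_j\abs{\Im(z\ve_j)}>0.
\]
Denote by $G_0$ the compression to $L^2(I)$ of the resolvent
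$(D^n-\lambda)^{-1}$ in $L^2(\Rb)$. Its kernel satisfies
$\abs{D_x^mg_0(x,\xi)}\le Ce^{-h\abs{x-\xi}}$ for $m<n$. Put
$e_j(x)=e^{iz\ve_jx}$ if $\Im(z\ve_j)>0$, and $e_j(x)=e^{iz\ve_j(x-T)}$
otherwise. Then $\abs{e_j(x)}\le e^{-hd(x)}$.

\begin{lemma}\label{lem-green}
There are a right inverse $G$ of $l-\lambda$ with kernel $g$, and a fss
$Z=(y_0,\dots,y_{n-1})$ of $l(y)=\lambda y$, such that for $m<n$
\[
 \abs{D_x^m(g-g_0)}\le\frac CTe^{-h\abs{x-\xi}},\qquad
 \abs{D^m(y_j-e_j)}\le\frac CTe^{-hd(x)}.
\]
We have $\abs w\le C\abs{\Gamma Zw}$ for $w\in\Cb^n$. If $h\ge H$, then for
$\gD=U\Gamma Z$ there is a matrix $\gD^+=O(1)$ with
\begin{equation}\label{eq-pinv}
 \gD=\gD\gD^+\gD+O(1/T).
\end{equation}
\end{lemma}
\begin{proof}
Solve $G=G_0-G_0(l-D^n)G$ by iteration. By \eqref{eq-small}, each step gains a
factor $C/T$ in the norm $\sup_{m<n,\,x,\xi}e^{h\abs{x-\xi}}\abs{D^m_xg}$. Put
$y_j=e_j-G(l-D^n)e_j$. This gives the first two estimates.

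By inverting a Vandermonde matrix we recover $w_j$, up to $O(\abs w/T)$, from
the derivatives of $Zw$ at the endpoint where $e_j$ was normalized. Hence
$\abs w\le C\abs{\Gamma Zw}$.

If $h\ge H$, then $e^{-hT}\le1/T$. So, up to $O(1/T)$, the matrix $\gD$ is
obtained from one of finitely many constant matrices $\gT$ by multiplying its
rows by powers of $z$. A generalized inverse of $\gT$ yields \eqref{eq-pinv}.
\end{proof}

\subsection{Local estimates.}
With $p_{n-1}=0$, the system adjoint to \eqref{eq-l} is
\begin{equation}\label{eq-adj}
 Dv_m=-v_{m-1}+p_mv_{n-1},\qquad m=0,\dots,n-1,
\end{equation}
where $v_{-1}$ is given. Its solutions satisfy Lagrange's identity
\begin{equation}\label{eq-lagr}
 D\sum_{m=0}^{n-1}v_mD^my=v_{n-1}\,l(y)-v_{-1}\,y.
\end{equation}

\begin{lemma}\label{lem-local}
Let $J\subset I$ be an interval, $\abs J\ge1$, and let $0\le m<n$. The norms of
$D^my$ in $L^2(J)$ and in $L^\infty(J)$ do not exceed
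$C(\norm{\chi_Jy}+\norm{\chi_Jl(y)})$. The same norms of $v_m$ do not exceed
$C(\norm{\chi_Jv_{n-1}}+\norm{\chi_Jv_{-1}})$.
\end{lemma}
\begin{proof}
It suffices to take $\abs J=1$. Regard the terms containing $p_k$ as summable
right-hand sides and apply Taylor's formula. These terms contribute at most
$C/T$ times the supremum being estimated, and are absorbed.
\end{proof}

By the Hahn--Banach theorem there are operators
$\beta_0,\beta_1:L^2(I)\to\Cb^{2n}$ of norm at most $C$ such that
\[
 \Gamma y=\beta_0y+\beta_1l(y)\quad\text{on the maximal domain.}
\]
Next, the boundary vectors of the $2n$ functions $y_j$ belonging to
$\lambda=\pm i$ form a matrix which consists, up to $O(1/T)$, of two fixed
$n\times n$ Vandermonde blocks. Hence $\Gamma$ is surjective, and there is a
linear map $W$ from $\Cb^n$ to the maximal domain with
\[
 U\Gamma W=\mathrm{id},\qquad\norm W+\norm{lW}\le C.
\]
The operators $\beta_0,\beta_1,W$ do not depend on $z$.

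\section{Main results.}\label{sec:main}
\subsection{Main theorem.}
\begin{theorem}\label{thm-1}
If $L\notin(R)$, then there is $c>0$ such that every spectral projector $P$ of
$L$ satisfies
\[
 \boxed{\ \norm P\ge c\,\sqrt{\frac{R(P)}{\log(R(P)+2)}}\ }.
\]
\end{theorem}

\begin{corollary}\label{cor}
The following statements are equivalent:
\begin{enumerate}
\item $L\in(R)$;
\item there are spectral projectors $P_j$ with $R(P_j)\to\infty$ and
$\sup\norm{P_j}<\infty$;
\item there are spectral projectors $P_j$ with $R_j=R(P_j)\to\infty$ and
$\norm{P_j}=o\bigl(\sqrt{R_j/\log R_j}\bigr)$.
\end{enumerate}
\end{corollary}

Indeed, $(1)\Rightarrow(2)$ follows from theorem \ref{thm-A}, and
$(3)\Rightarrow(1)$ from theorem \ref{thm-1}. The hypothesis of theorem
\ref{thm-B}, and that of its extension in \cite{shsh07}, implies (2).

The eigenvalues, counted with algebraic multiplicity, are the zeros of the
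characteristic determinant. This is a nonzero entire function bounded by
$C\exp(C\abs\lambda^{1/n})$, see \cite{nai}. By Jensen's formula,
\begin{equation}\label{eq-jensen}
 \rank P\le C(R(P)+1).
\end{equation}
Thus, if $L\notin(R)$, every spectral projector of rank $N$ has norm at least
$c\sqrt{N/\log(N+2)}$. This applies to the partial sums of the expansion in
root subspaces, in whatever order these subspaces are taken.

\subsection{Sharpness.}
\begin{theorem}\label{thm-2}
For every $n\ge4$ there are an operator $L\notin(R)$ of order $n$ and Riesz
projectors $P_N$ with $R(P_N)\sim2\pi N$ and
\[
 \norm{P_N}\asymp\sqrt{N/\log N},\qquad N\to\infty.
\]
For $n=3$ the same holds with the estimate $\norm{P_N}\le C\sqrt N$.
\end{theorem}

Theorem \ref{thm-1} holds for $n=2,3$ as well, but we do not claim that it is
optimal for these orders.

\begin{problem}
Can the logarithm be removed for $n=3$? Is $R/\log R$ the true lower bound for
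$n=2$?
\end{problem}

\subsection{Scheme of the proof.}
Suppose that $\norm P$ is much smaller than $\sqrt{R/\log R}$. The identity
$P^2=P$ gives a quadratic inequality for the resolvent on the range of $P$. It
allows us to cut out the part of $P$ which belongs to the largest eigenvalues.
The trace of this part is comparable with the number of these eigenvalues. On
the other hand, irregularity forces the kernels that carry the trace to be
almost triangular, and almost triangular kernels of finite rank have a small
diagonal value. These two facts contradict each other.

\section{Localization of a projector.}\label{sec:loc}
In sections \ref{sec:loc}--\ref{sec:proof} we fix $\delta\in(0,1)$ and a
spectral projector $P$ such that
\begin{equation}\label{eq-M}
 \norm P\le M:=\sqrt{\delta R/\log R},\qquad R=R(P).
\end{equation}
We assume that $R$ is sufficiently large in terms of $L$ and $\delta$. The
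constants $C,c$ do not depend on $\delta$, $R$ or $P$. Note that $M\ge1$.

\subsection{Quadratic inequality.}
We work in an arbitrary large scale $T$. Let $A$ be the restriction of $L$ to
the range of $P$. For $\lambda=z^n\notin\sigma(A)$ put
\[
 S=(A-\lambda)^{-1}P,\quad\alpha=(l-\lambda)W,\quad
 \beta=\beta_0+\lambda\beta_1,\quad\Phi=\Gamma S\alpha.
\]
The entries of the matrix $\Phi$ are rational functions of $\lambda$ of degree
at most $\rank P$. If $y$ is in the maximal domain, then $y-WU\Gamma y$ is in
the domain of $L$. Therefore
\begin{equation}\label{eq-basic}
 S(l-\lambda)y=Py+(S\alpha-PW)U\Gamma y.
\end{equation}
Since $(l-\lambda)S\alpha=P\alpha$, there is an $n\times n$ matrix $X$ with
\begin{equation}\label{eq-X}
 S\alpha=GP\alpha+ZX.
\end{equation}
Substituting $y=Gf$ in \eqref{eq-basic}, we obtain
\begin{equation}\label{eq-S}
 S=PG+(GP\alpha-PW+ZX)\,U\Gamma G.
\end{equation}

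\begin{definition}
A point $z$ with $h>0$ is \emph{$\gamma$-admissible} if
\[
 \abs{\Gamma GP\alpha}+\abs{\beta PZ}+h^{1/2}\norm{GP\alpha}\le\gamma M,
 \qquad\abs{\beta PGP\alpha}\le\gamma M^2.
\]
\end{definition}

\begin{lemma}\label{lem-quad}
Let $z$ be $\gamma$-admissible and $z^n\notin\sigma(A)$. Then
$\abs X\le C_\gamma(\abs\Phi+M)$. If also $h\ge H$, then
\begin{equation}\label{eq-quad}
 \abs\Phi\le C_\gamma\bigl(M^2+\abs\Phi^2/T\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Applying $\Gamma$ to \eqref{eq-X} gives the first claim. Applying $U\Gamma$
gives $\gD X=O(M)$.

Put $\Psi=\beta(S\alpha-PW)$. Since $\Phi=\beta S\alpha+\beta_1P\alpha$, we have
$\Psi=\Phi+O(M)$. By \eqref{eq-basic} with $y=Z$,
\[
 \Psi\gD=-\beta PZ=O(M).
\]
Now apply $\beta P$ to \eqref{eq-X} and use $PS=S$. We get
$\beta S\alpha=\beta PGP\alpha-\Psi\gD X$. By \eqref{eq-pinv},
\[
 \Psi\gD X=(\Psi\gD)\gD^+(\gD X)+O(\abs\Psi\abs X/T)
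 =O\bigl(M^2+\abs\Phi^2/T\bigr).\qedhere
\]
\end{proof}

When $M^2/T$ is small, \eqref{eq-quad} leaves two separated possibilities:
$\abs\Phi\le2C_\gamma M^2$ or $\abs\Phi\ge T/(2C_\gamma)$. We shall exclude the
second one by continuity.

\subsection{Estimate off the real axis.}
Put $\eta=1/(8n)$ and $\theta=\arctan(\eta/3)$.

\begin{lemma}\label{lem-sector}
In the original scale, let $\abs\lambda\ge(R/4)^n$, and let all $n$-th roots of
$\lambda$ make angles at least $\theta$ with the real axis. Then
$\lambda\notin\sigma(A)$ and $\abs\lambda\,\norm{S(\lambda)}\le CM^2$.
\end{lemma}
\begin{proof}
The quantity $s(\lambda)=\abs\lambda\,\norm{S(\lambda)}$ does not depend on the
scale. Take $T=\abs\lambda^{1/n}$. Then $h\ge\sin\theta$, so $G$, $\Gamma G$ and
$Z$ have bounded norms, and $z$ is $C$-admissible. Off $\sigma(A)$ we have
$s\le C(M+\abs\Phi)$ by \eqref{eq-S}, and also $\abs\Phi\le C(M+s)$. Hence
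\[
 s\le C(M^2+s^2/R).
\]
As $M^2/R$ is small, either $s\le2CM^2$ or $s\ge R/(2C)$. Each component of the
region under consideration is unbounded and stays connected after the finite
set $\sigma(A)$ is removed. Since $s\to\norm P$ at infinity, the first
possibility holds everywhere. In particular, $S$ has no poles in the region.
\end{proof}

Thus an eigenvalue of $A$ of largest modulus has an $n$-th root within the
angle $\theta$ of the real axis. We may assume that this root is near the
positive semiaxis. For even $n$ this is a choice of the root. For odd $n$ we
replace, if necessary, $x$ by $1-x$ and $L$ by $-L$. This interchanges the two
components of $\cB$ and does not affect regularity.

\emph{From now on we use the scale $T=R$.} Then $M^2H=\delta$, and $A$ has an
eigenvalue $z_*^n$ with $\abs{z_*}=1$, $\abs{\arg z_*}<\theta$.

\subsection{Choice of the contour.}
We consider rectangles
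\[
 \Omega=\{t_1\le\Re z\le t_2,\ \abs{\Im z}\le\eta\},\qquad
 t_1\in[\tfrac14,\tfrac12],\quad t_2\in[2,3].
\]
In $\Omega$ we have $\abs{\arg z}\le1/(2n)$. So $z^n$ is univalent there and
$h=\abs{\Im z}\asymp\abs{\Im\lambda}$. For nonreal $j$ the number
$\Im(z\ve_j)$ has the sign of $\Im\ve_j$ and modulus at least $c$.

Let $z_1,\dots,z_\nu$ be the points of $\Omega$ with $z_j^n\in\sigma(A)$,
repeated according to algebraic multiplicity. The point $z_*$ is among them,
so $\nu\ge1$.

\begin{lemma}\label{lem-contour}
One can choose $t_1,t_2$ and a rational function $\psi$ so that
\begin{enumerate}
\item no $z_j$ lies on $\partial\Omega$, and all points of
$\partial\Omega\setminus\Rb$ are $C$-admissible;
\item $\abs\psi\le1$ in $\Omega$, $\psi(t_1)=\psi(t_2)=0$, and
$\abs{\psi X}\le CM^2$ on $\partial\Omega\setminus\Rb$;
\item $\bigl|\sum_j\psi(z_j)\bigr|\ge\nu/2$.
\end{enumerate}
\end{lemma}
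\begin{proof}
The horizontal sides are $C$-admissible, and $\abs\Phi\le CM^2$ on them by lemma
\ref{lem-sector}. For the vertical sides $\Re z=t$ we discard the finitely many
$t$ for which the side meets a root of an eigenvalue. We also discard three
sets of $t$, each of measure less than $1/20$.

\emph{Admissibility.} Let $f,f'$ run over the columns of $PW$, $PlW$,
$P^*\beta_0^*$ and $P^*\beta_1^*$, extended by zero to $\Rb$. These functions do
not depend on $z$ and have norms at most $CM$. We have
\[
 (G_0f,f')=\frac1{2\pi}\int_\Rb
 \frac{\hat f(\tau)\overline{\hat{f'}(\tau)}}{\tau^n-z^n}\,d\tau .
\]
Expand in partial fractions. The nonreal indices contribute $O(M^2)$. The real
ones give bounded multiples of Cauchy integrals, at the points $\pm z$, of a
function whose $L^1$ norm is at most $CM^2$. Likewise $\Gamma G_0f$ and $(e_j,f)$
are, up to $O(M)$, combinations with bounded coefficients of Fourier--Laplace
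transforms whose $H^2$ norms in each half-plane are at most $CM$.

The vertical maximal function of a Cauchy integral is of weak type $(1,1)$, and
that of an $H^2$ function is bounded in $L^2$ \cite[Chapters I--III]{gar}.
Hence, for $t$ outside a set of measure less than $1/20$ and all
$0<\abs{\Im z}\le\eta$,
\[
 \abs{(G_0f,f')}\le CM^2,\qquad\abs{\Gamma G_0f}+\abs{(e_j,f)}\le CM.
\]
Since $D^n$ is self-adjoint on the line, we also get
$\norm{G_0f}^2\le\abs{(G_0f,f)}/\abs{\Im\lambda}\le CM^2/h$. By lemma
\ref{lem-green}, the norms of $G-G_0$, $\Gamma(G-G_0)$ and $y_j-e_j$ are bounded
uniformly in $h$. So the nonreal points of the side are $C$-admissible. Lemma
\ref{lem-quad} and continuity, starting from the corners, now give
\begin{equation}\label{eq-Phi}
 \abs{\Phi}\le CM^2\quad\text{for }\Re z=t,\quad H\le\abs{\Im z}\le\eta.
\end{equation}

\emph{Crossing the axis.} For every $\zeta\in\Cb$,
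\[
 \int_\Rb\int_{-H}^H\bigl|\partial_y\log\abs{t+iy-\zeta}\bigr|\,dy\,dt=2\pi H.
\]
By \eqref{eq-jensen}, a nonzero entry of $\Phi$ has at most $CT$ zeros and poles
as a function of $z$. So, for $t$ outside a set of measure less than $1/20$, the
logarithm of the modulus of each such entry varies by at most $CTH=C\log T$ on
the segment $[t-iH,t+iH]$. By \eqref{eq-Phi} and lemma \ref{lem-quad},
$\abs X\le T^{C}$ at the nonreal points of this segment.

\emph{Counting.} Let $\nu(t)$ be the number of the $z_j$ when $t_1=t$; it does
not depend on $t_2$. On $[\frac14,\frac34]$ this function is nonincreasing and
$1\le\nu(t)\le CT$. Therefore
\[
 \int_{1/4}^{1/2}\log\frac{\nu(t)}{\nu(t+T^{-1/2})}\,dt\le T^{-1/2}\log(CT).
\]
Hence $\nu(t+T^{-1/2})\ge0.9\,\nu(t)$ on $[\frac14,\frac12]$ outside a set of
measure less than $1/20$.

Choose $t_1,t_2$ outside the discarded sets and put
\[
 \psi(z)=\Bigl(\frac{z-t_1}{z-t_1+2H}\cdot\frac{t_2-z}{t_2-z+2H}\Bigr)^m,
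 \qquad m=\lceil C_1\log T\rceil.
\]
Then $\abs\psi\le1$ in $\Omega$, and $\abs\psi\le2^{-m}$ on the two segments
where $\abs{\Im z}\le H$. This gives (2) if $C_1$ is large. Finally,
$\abs{1-\psi(z_j)}\le CmHT^{1/2}=o(1)$ whenever $\Re z_j\ge t_1+T^{-1/2}$. At
least $0.9\,\nu$ of the points have this property, and (3) follows.
\end{proof}

\subsection{The localized operators.}
Let $P_1$ be the part of $P$ which belongs to the eigenvalues $z_j^n$, and let
$E$ be its range, $\dim E=\nu$. Let $B$ be the principal $n$-th root of $A|_E$.
Denote by $\cF$ the set of functions $\phi$ holomorphic near $\Omega$ with
$\abs\phi\le1$ on $\Omega$. For $\phi\in\cF$ put
\begin{equation}\label{eq-Q}
 Q_\phi=(\psi\phi)(B)P_1
 =-\frac1{2\pi i}\oint_{\partial\Omega}\psi\phi\,S\,nz^{n-1}\,dz.
\end{equation}

\begin{lemma}\label{lem-Q}
We have $\norm{Q_\phi}\le CM^2$. Suppose that one of the intervals
$J_1,J_2\subset I$ has length $1$ and that $d(x)+d(\xi)\ge s\ge0$ on
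$J_1\times J_2$. Then
\[
 \norm{\chi_{J_1}Q_\phi\chi_{J_2}}\le C\bigl(M+M^2(1+s)^{-1/2}\bigr).
\]
\end{lemma}
\begin{proof}
Insert \eqref{eq-S} into \eqref{eq-Q} and consider the four terms. We use
\[
 \abs{U\Gamma Gf}\le C\int_Ie^{-hd(\xi)}\abs{f(\xi)}\,d\xi,\qquad
 \oint e^{-hu}\abs{dz}\le\frac C{1+u}\quad(u\ge0).
\]

\emph{The term $PG$.} Since $\psi$ vanishes at $t_1,t_2$, the integral of the
resolvent on the line converges in norm. By Cauchy's formula it is a Fourier
multiplier of modulus at most $1$. As $\norm{G-G_0}\le C$, the whole term has
norm at most $CM$.

\emph{The term $PWU\Gamma G$} has norm at most
$CM\oint h^{-1/2}\abs{dz}\le CM$.

\emph{The term $GP\alpha U\Gamma G$.} By admissibility its norm is at most
\[
 CM\oint h^{-1/2}\min(h^{-1/2},T^{1/2})\abs{dz}\le CM\log T\le CM^2,
\]
and its kernel $k$ satisfies
$\norm{k(\cdot,\xi)}\le CM\oint h^{-1/2}\abs{dz}\le CM$ for every $\xi$.
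Moreover,
\[
 \abs{k(x,\xi)}\le C\int_I\frac{f(y)\,dy}{1+\abs{x-y}+d(\xi)},\qquad
 f(y)=\abs{(PW)(y)}+\abs{(PlW)(y)}.
\]
By Hilbert's inequality, $\norm{k(x,\cdot)}\le CM$ for every $x$. So the
Hilbert--Schmidt norm of $k$ on $J_1\times J_2$ is at most $CM$.

\emph{The term $ZXU\Gamma G$} has a kernel bounded by $CM^2/(1+d(x)+d(\xi))$.
Its norm is at most $CM^2$ by Hilbert's inequality. Its Hilbert--Schmidt norm
on $J_1\times J_2$ is at most $CM^2(1+s)^{-1/2}$.
\end{proof}

\section{Amplitudes.}\label{sec:ampl}
\subsection{First order systems.}
Write $P_1f=\int_Iv_{n-1}(\xi)f(\xi)\,d\xi$ with an $E$-valued function
$v_{n-1}$, and put $v_{-1}=Av_{n-1}$. Since $P_1Ly=AP_1y$, these functions can be
completed to a solution of \eqref{eq-adj}. Indeed, solve \eqref{eq-adj} with
this $v_{-1}$. By \eqref{eq-lagr}, the last component differs from the given
$v_{n-1}$ by a function annihilating $\{l(y):\Gamma y=0\}$. This subspace has
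codimension at most $n$, so the difference comes from a solution of the
homogeneous system. Now \eqref{eq-lagr} gives
\begin{equation}\label{eq-adjbc}
 \sum_{m=0}^{n-1}v_mD^my\,\Big|_0^T=0\quad\text{whenever }U\Gamma y=0.
\end{equation}

Define functionals $a_j(x)$ on $E$ and vectors $b_k(x)\in E$ by
\[
 (D^mu)(x)=\sum_j\ve_j^m\,a_j(x)B^mu,\qquad
 v_m(x)=\frac1n\sum_k\ve_k^{-m}B^{n-1-m}b_k(x),
\]
where $u\in E$ and $0\le m<n$. The equation $l(u)=B^nu$ and the system
\eqref{eq-adj} become
\begin{equation}\label{eq-ab}
\begin{aligned}
 Da_j&=\ve_ja_jB+\sum_ka_k\,\pi_{jk}(x,B),\\
 -Db_k&=\ve_kBb_k+\sum_j\pi_{jk}(x,B)\,b_j,
\end{aligned}
\end{equation}
where
\[
 \pi_{jk}(x,z)=-\frac{\ve_j}n\sum_{m=0}^{n-2}p_m(x)\ve_k^mz^{m+1-n}=O(p(x)),
 \qquad z\in\Omega.
\]
If $\Im\ve_j>0$, then $\abs{e^{i\ve_jzu}}\le e^{-cu}$ for $z\in\Omega$, $u\ge0$,
and
\begin{equation}\label{eq-duh}
\begin{aligned}
 a_j(x)&=a_j(0)e^{i\ve_jxB}
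 +i\sum_k\int_0^xa_k(y)\pi_{jk}(y,B)e^{i\ve_j(x-y)B}\,dy,\\
 b_j(x)&=e^{i\ve_j(T-x)B}b_j(T)
 +i\sum_k\int_x^Te^{i\ve_j(y-x)B}\pi_{kj}(y,B)b_k(y)\,dy.
\end{aligned}
\end{equation}
If $\Im\ve_j<0$, we use the same formulas with $0$ and $T$ interchanged.

\subsection{Boundary relations.}
Call a functional on $E$ \emph{negligible} if it is a sum of a bounded number
of integrals $\int a_k(y)\phi_y(B)\,d\mu(y)$, where $\phi_y\in\cF$ and $\mu$ is
a measure on $I$ of total variation at most $C/T$. Negligible vectors are
defined in the same way, with $\phi_y(B)b_k(y)$ under the integral.

Let $\cD$ be the space of pairs $(w^0,w^1)$ supported in $[0,q]\times[q',n]$.
In other words, $w_k^0=0$ if $\Im\ve_k<0$, and $w_k^1=0$ if $\Im\ve_k>0$.

\begin{lemma}\label{lem-bdry}
\textup{(1)} A fixed linear form which vanishes on $\cB\cap\cD$ takes a
negligible value at the pair $(a(0),a(T))$.

\textup{(2)} For fixed $w\in\cB$ the vector
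$\sum_k\bigl(w_k^1b_k(T)-w_k^0b_k(0)\bigr)$ is negligible. If
$w\in\cB\cap\cD$, the same is true of the sum over real $k$.
\end{lemma}
\begin{proof}
(1) The form is a sum of a form vanishing on $\cB$ and a form vanishing on
$\cD$. For the first, apply the boundary conditions of order $m$ to $B^{-m}u$
and use \eqref{eq-small}. For the second, use \eqref{eq-duh}.

(2) Fix $m$ and put $\hat w^i=\sum_kw_k^i\ve_m^k$. The boundary vector whose
only nonzero entries are $D^my(0)=\hat w^0$ and $D^my(T)=\hat w^1$ lies in
$\ker U_0$, hence within $O(1/T)$ of $\ker U$. By \eqref{eq-adjbc}, the vector
$\hat w^1v_m(T)-\hat w^0v_m(0)$ is negligible. Apply $B^{m+1-n}$ and sum over
$m$. If $w\in\cD$, the terms with nonreal $k$ are negligible by \eqref{eq-duh}.
\end{proof}

\subsection{Splitting of irregular conditions.}
We gather the components with real indices. For even $n$ put
\begin{gather*}
 \ba(x)=\bigl(a_0(x),a_q(T-x)\bigr),\qquad
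 \bb(x)=\bigl(b_0(x),-b_q(T-x)\bigr),\\
 \sigma_0w=(w_0^0,w_q^1),\qquad\sigma_1w=(w_0^1,w_q^0).
\end{gather*}
For odd $n$ keep only the first component of each of these pairs. Let
\[
 V=\{(\sigma_0w,\sigma_1w):\ w\in\cB\cap\cD\}.
\]
The next lemma is the only place where irregularity enters.

\begin{lemma}\label{lem-split}
If $L\notin(R)$, then $V=V_0\times V_1$ for some subspaces $V_0,V_1$.
\end{lemma}
\begin{proof}
Identify $w\in\cD$ with the polynomials $w^0(t)=\sum_{k=0}^qw_k^0t^k$ and
$w^1(t)=\sum_{k=q'}^nw_k^1t^k$. Let $w,u\in\cB\cap\cD$. The polynomial
\[
 F=w^0u^1-w^1u^0
\]
has degree at most $n+q$. By \eqref{eq-B} it is divisible by
$t^{q'}\prod_m(t-\ve_m)^{r_m}$, which has degree $n+q'$.

Let $n$ be even. Then $F$ is a constant multiple of this product, so its
coefficients of $t^q$ and $t^{n+q}$ vanish simultaneously. They are equal to
$\det(\sigma_0w,\sigma_0u)$ and $-\det(\sigma_1w,\sigma_1u)$. Take a nonzero
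pair from definition \ref{def-reg}. Multiply it by the least, and then by the
greatest, integer power of $t$ that keeps the exponents in $[0,q]\times[q,n]$.
We obtain $u,u'\in\cB\cap\cD$ with
\[
 \sigma_0u\ne0,\quad\sigma_1u=0,\qquad\sigma_0u'=0,\quad\sigma_1u'\ne0.
\]
Hence, for every $w\in\cB\cap\cD$, the vector $\sigma_0w$ is a multiple of
$\sigma_0u$, and $\sigma_1w$ is a multiple of $\sigma_1u'$. Thus
$V=\Cb\sigma_0u\times\Cb\sigma_1u'$.

Let $n$ be odd. Then $F=0$. If $V\subset\Cb^2$ is not a product, it is a line
different from the axes. Fix $w\in\cB\cap\cD$ with $\sigma_0w\ne0$ and
$\sigma_1w\ne0$. Definition \ref{def-reg} gives, after a shift if $j=q$, a
nonzero $u\in\cB\cap\cD$ for which one of $\sigma_0u,\sigma_1u$ vanishes. Then
both vanish. From $w^0u^1=w^1u^0$ we see that $u^0\ne0$. Let $m\ge1$ be the
order of the zero of $u^0$ at $t=0$. The same identity shows that $u^1$ is
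divisible by $t^{m+q'}$. So $t^{-m}u\in\cB\cap\cD$, and for this pair
$\sigma_0\ne0$ and $\sigma_1=0$. This contradicts the form of $V$.
\end{proof}

Assume from now on that $L\notin(R)$. Extend a basis of $V_0$ to a basis
$\{f_i\}$ of $\Cb^2$ for even $n$, or of $\Cb$ for odd $n$. Write
$\ba=\sum_i\ba_if_i$ and put $\bb_i=f_i\cdot\bb$, where the dot is the bilinear
product. If $f_i\notin V_0$, then $\ba_i(0)$ is negligible by lemma
\ref{lem-bdry}(1). The sum over real $k$ in lemma \ref{lem-bdry}(2) equals
$\sigma_1w\cdot\bb(T)-\sigma_0w\cdot\bb(0)$. If $f_i\in V_0$, then
$(f_i,0)\in V$, so $\bb_i(0)$ is negligible. Thus
\begin{equation}\label{eq-negl}
 \text{for each $i$, either $\ba_i(0)$ or $\bb_i(0)$ is negligible.}
\end{equation}

\subsection{Estimates of the kernels.}
Introduce the continuous kernels
\[
 K_{jk}^\phi(x,\xi)=a_j(x)\,(\psi\phi)(B)\,b_k(\xi).
\]
Each of them has rank at most $\nu$.

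\begin{lemma}\label{lem-K}
Let $K=K_{jk}^\phi$, $\phi\in\cF$. Then
\begin{gather}
 \abs{K(x,\xi)}\le CM^2,\label{eq-K1}\\
 \int_{d(y)+d(\xi)\ge s}\bigl(\abs{K(y,\xi)}^2+\abs{K(\xi,y)}^2\bigr)\,d\xi
 \le C\Bigl(M^2+\frac{M^4}s\Bigr),\quad y\in I,\ s>0,\label{eq-K2}\\
 d(x)\,\abs{K(x,\xi)}\le CM^2\nu\quad\text{if }d(x)=d(\xi).\label{eq-K3}
\end{gather}
\end{lemma}
\begin{proof}
Let $J_1,J_2$ be intervals of length at least $1$, and put
$\mathfrak m=\sup_{\phi\in\cF}\norm{\chi_{J_1}Q_\phi\chi_{J_2}}$. Let
$\ell(u)=\int_{J_1}gD^mu\,dx$, where $m<n$ and $g$ has norm $1$ in $L^1(J_1)$ or
in $L^2(J_1)$. Since $LQ_\phi=Q_{z^n\phi}$, lemma \ref{lem-local} gives
$\abs{\ell(Q_\phi\chi_{J_2}f)}\le C\mathfrak m\norm f$. Hence the functions
$\ell\bigl((\psi\phi)(B)v_{m'}\bigr)$ with $m'=n-1$ and $m'=-1$ have norms at
most $C\mathfrak m$ in $L^2(J_2)$. By lemma \ref{lem-local} this bound extends
to $0\le m'<n$, both in $L^2(J_2)$ and in $L^\infty(J_2)$.

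Consequently $K$ acts from $L^1(J_2)$ or $L^2(J_2)$ to $L^2(J_1)$ or
$L^\infty(J_1)$ with norm at most $C\mathfrak m$. Now use lemma \ref{lem-Q}. The
choice $J_1=J_2=I$ gives \eqref{eq-K1} and $\norm K\le CM^2$. For \eqref{eq-K2}
take, in either order, a unit interval containing $y$ and the interval
$\{\xi:d(\xi)\ge s-d(y)\}$, enlarged to unit length if necessary.

It remains to prove \eqref{eq-K3}. Put $d=d(x)=d(\xi)$. If $j$ or $k$ is
nonreal, then \eqref{eq-duh} and \eqref{eq-K1} give
$\abs{K(x,\xi)}\le CM^2(e^{-cd}+1/T)$, which suffices. If both are real,
consider $K(x+\ve_jt,\xi+\ve_kt)$ for $\abs t\le d$. The main terms of
\eqref{eq-ab} cancel in its derivative, so it varies by at most $CM^2/T$. By the
Schmidt expansion and the Cauchy--Schwarz inequality, the integral of its
modulus over $\abs t\le d$ is at most the trace norm of $K$. That norm does not
exceed $\nu\norm K\le CM^2\nu$.
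\end{proof}

\section{Proof of the main theorem.}\label{sec:proof}
\subsection{Trace formula.}
Put $k_i(x,\xi)=\ba_i(x)\psi(B)\bb_i(\xi)$. There are at most two such kernels.

\begin{lemma}\label{lem-trace}
$\displaystyle n\tr\psi(B)=\sum_i\int_Ik_i(x,x)\,dx+O(M^2/T)$.
\end{lemma}
\begin{proof}
The kernel of $Q_1$ is $\frac1n\sum_{j,k}\ve_kK_{jk}^1$. Therefore
\[
 n\tr\psi(B)=\sum_{j,k}\ve_k\int_IK^1_{jk}(x,x)\,dx.
\]
The terms with $j=k$ real add up to $\sum_i\int_Ik_i(x,x)\,dx$. We show that the
remaining terms contribute $O(M^2/T)$.

Let $j=k$ be nonreal. Of the two formulas \eqref{eq-duh}, use the one whose
starting endpoint is farther from $x$. By \eqref{eq-K1},
\[
 \abs{K^1_{kk}(x,x)}\le CM^2\Bigl(e^{-cT}+\int_Ip(y)e^{-c\abs{x-y}}dy\Bigr).
\]
The integral of the right-hand side is $O(M^2/T)$.

Let $j=k+m$ with $0<m<n$ fixed. By \eqref{eq-ab} and \eqref{eq-K1},
\[
 D\bigl[K^{1/z}_{k+m,k}(x,x)\bigr]
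 =(\ve_m-1)\,\ve_kK^1_{k+m,k}(x,x)+O(M^2p(x)).
\]
So it suffices to estimate $\sum_ka_{k+m}\psi(B)B^{-1}b_k\big|_0^T$. Expand the
shifted pair $\bigl((a_{k+m}(0))_k,(a_{k+m}(T))_k\bigr)$ in a fixed basis of
$\Cb^{2n}$ which extends a basis of $\cB$. Since $\cB$ is shift-invariant, the
coordinates along the basis vectors outside $\cB$ are negligible by lemma
\ref{lem-bdry}(1). The basis vectors in $\cB$, when paired with $b$, give
negligible vectors by lemma \ref{lem-bdry}(2). Thus each of the $2n$ resulting
terms has a negligible factor, and it is $O(M^2/T)$ by \eqref{eq-K1}.
\end{proof}

\subsection{Almost triangular kernels of finite rank.}
The use of $\log\det$ below is a continuous version of a device from least
squares estimation, known as the elliptical potential lemma, cf.\ \cite{lw82}.
The conclusion is akin to the Nikolskii-type inequality of Borwein and
Erd\'elyi \cite{be06}.

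\begin{lemma}\label{lem-logdet}
Let $J$ be an interval and $k$ a continuous kernel on $J\times J$ of rank at
most $\nu$. Let $\kappa>0$, $\Lambda=\nu\log(1+1/\kappa)$ and
$s=\abs J/\Lambda$. Then for some $x_0\in J$
\[
 \abs J^2\abs{k(x_0,x_0)}^2\le16e^4\Lambda
 \Bigl(\iint_{x>\xi+s}\abs k^2+\kappa\iint_{J\times J}\abs k^2\Bigr).
\]
The same holds with the triangle $\xi>x+s$.
\end{lemma}
\begin{proof}
Write $k(x,\xi)=f(x)g(\xi)$, where $f$ is a row and $g$ is a column of at most
$\nu$ continuous orthonormal functions. For $x\in\Rb$ put
\[
 \Sigma(x)=\kappa\,\mathrm{id}+\int_{J\cap(-\infty,x)}gg^*\,d\xi,\qquad
 \omega(x)=\log\det\Sigma(x).
\]
The function $\omega$ is nondecreasing, its total increment is at most
$\Lambda$, and $\omega'=g^*\Sigma^{-1}g$ in $J$. Consider the three nonnegative
functions
\[
 \omega'(x),\qquad\omega(x)-\omega(x-s),\qquad f(x)\Sigma(x-s)f(x)^*.
\]
Their integrals over $J$ are at most $\Lambda$, $s\Lambda=\abs J$, and the
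bracket in the statement, respectively. By Chebyshev's inequality there is an
interior point $x_0$ at which none of them exceeds four times its mean.

The eigenvalues of $\Sigma(x_0-s)^{-1}\Sigma(x_0)$ are at least $1$, and their
product is at most $e^4$. Hence $\Sigma(x_0)\le e^4\Sigma(x_0-s)$. It remains to
use $\abs{fg}^2\le(f\Sigma f^*)(g^*\Sigma^{-1}g)$ at $x_0$. For the other
triangle, transpose the kernel.
\end{proof}

\subsection{Completion of the proof.}
Fix $i$, and put $k=k_i$ and $J=[T/3,2T/3]$. Let $K^*(x,\xi)$ be the sum of the
moduli of all kernels $K^\phi_{jm}$ with $\phi\in\{z^{-1},\dots,z^{1-n}\}$,
taken at the four points $(x',\xi')$ with $x'\in\{x,T-x\}$ and
$\xi'\in\{\xi,T-\xi\}$. By \eqref{eq-ab}, the main terms of $D\ba$ and $-D\bb$
are $\ba B$ and $B\bb$. They cancel along lines parallel to the diagonal, and
we get
\begin{equation}\label{eq-transp}
 \Bigl|\frac d{dy}k(y,y+t)\Bigr|\le C\bigl(p(y)+p(y+t)\bigr)K^*(y,y+t).
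\end{equation}

\emph{The diagonal is almost constant.} Take $t=0$ and use \eqref{eq-K3}. For
every $x_0\in J$,
\begin{equation}\label{eq-diag}
\begin{aligned}
 \Bigl|\int_Ik(x,x)\,dx-Tk(x_0,x_0)\Bigr|
 &\le2\int_Id(y)\Bigl|\frac d{dy}k(y,y)\Bigr|\,dy\\
 &\le CM^2\nu/T\le C\delta\nu .
\end{aligned}
\end{equation}

\emph{The kernel is almost triangular.} Put $\kappa=T^{-5}$ and define
$\Lambda,s$ as in lemma \ref{lem-logdet}. Then $1\le\Lambda\le C\nu\log T$ and
$s=T/(3\Lambda)$. By \eqref{eq-negl}, either $\ba_i(0)$ or $\bb_i(0)$ is
negligible. Consider the first case; the second is obtained by interchanging
the two arguments of the kernels. For $s\le t\le T/3$ and $x+t\le2T/3$,
inequality \eqref{eq-transp} gives
\[
 \abs{k(x,x+t)}\le\abs{k(0,t)}+C\int_0^{2T/3-t}p(y)K^*(y,y+t)\,dy
 +C\int_t^{2T/3}p(y)K^*(y-t,y)\,dy .
\]
The right-hand side does not depend on $x$. Each of its terms is bounded by
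integrals of moduli of the kernels of lemma \ref{lem-K} against measures of mass
at most $C/T$. For the first term this is the definition of negligibility. The
second argument $\xi$ of these kernels always satisfies $d(\xi)\ge s$. By
Minkowski's inequality and \eqref{eq-K2}, the $L^2(s,T/3)$ norm of the
right-hand side is at most $CT^{-1}(M^2+M^4/s)^{1/2}$. Integrating over $x$, we
obtain
\[
 \iint_{J\times J,\ \xi>x+s}\abs k^2\le\frac CT\Bigl(M^2+\frac{M^4}s\Bigr).
\]

\emph{Conclusion.} By \eqref{eq-K1},
$\kappa\iint\abs k^2\le CM^4/T^3\le CM^2/T$. Lemma \ref{lem-logdet} now gives a
point $x_0\in J$ with
\[
 T^2\abs{k(x_0,x_0)}^2
 \le C\Bigl(\frac{\Lambda M^2}T+\frac{\Lambda^2M^4}{T^2}\Bigr)
 \le C(\delta\nu+\delta^2\nu^2)\le C\delta\nu^2 .
\]
Combine this with \eqref{eq-diag}, lemma \ref{lem-trace} and lemma
\ref{lem-contour}(3):
\[
 \nu/2\le\abs{\tr\psi(B)}\le C\sqrt\delta\,\nu .
\]
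Here $C$ does not depend on $\delta$, so this is impossible for a sufficiently
small $\delta$. For such $\delta$, inequality \eqref{eq-M} fails for every
spectral projector with $R(P)\ge R_0(L,\delta)$. For the remaining projectors
we use $\norm P\ge1$. Theorem \ref{thm-1} is proved. \qed

\section{Extremal problems.}\label{sec:sharp}
We prove theorem \ref{thm-2}. By theorem \ref{thm-1} only upper bounds are
needed. We return to $[0,1]$; the letters $u,v,\kappa,\omega$ get new meanings.

\subsection{Boundary conditions in terms of amplitudes.}
Let $l(y)=D^ny+p_{n-2}D^{n-2}y$. For a solution of $l(y)=\varrho^ny+f$ define
$Y_k$ by $D^my=\sum_k(\varrho\ve_k)^mY_k$, $m<n$. Then
\begin{equation}\label{eq-Y}
 DY_j=\varrho\ve_jY_j+\frac{\ve_j}n\Bigl(\varrho^{1-n}f
 -\frac{p_{n-2}}\varrho\sum_k\ve_k^{-2}Y_k\Bigr).
\end{equation}
Let $\gamma(t)=\sum\gamma_st^s$ and $\mu(t)=\sum\mu_st^s$ be Laurent polynomials
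with $\mu(1)=0$. Consider the conditions
\[
 D^my(0)=\gamma(\ve_m)D^my(1)+\mu(\ve_m)D^{m-1}y(1),\qquad m=0,\dots,n-1,
\]
where the last term is absent for $m=0$. They are equivalent to
\begin{equation}\label{eq-exbc}
 Y_k(0)=\sum_s\bigl(\gamma_s+\varrho^{-1}\mu_s\ve_{k-s}^{-1}\bigr)Y_{k-s}(1),
 \qquad k=0,\dots,n-1.
\end{equation}
The space $\cB$ is given by $w^0_k=\sum_s\gamma_sw^1_{k-s}$. Put
$(u_k,v_k)=(Y_k(0),Y_k(1))$ for $0\le k<q'$, and $(u_k,v_k)=(Y_k(1),Y_k(0))$ for
$q'\le k<n$.

\subsection{Order $n\ge4$.}
Take
\[
 p_{n-2}(x)=\sqrt{x^{-1}\log(1/x)},\qquad\gamma(t)=t^q+t^{-q},\qquad
 \mu(t)=t^{-1}+t^{q-1}-2t^q.
\]
The space $\cB$ contains a nonzero pair supported in $\{0,q'-q\}\times\{q'\}$,
so $L\notin(R)$. Let $\zeta$ vary in a fixed disc, let the integer $N$ tend to
infinity, and put
\[
 \varrho=2\pi N+\tfrac i2\log(N\log N)+\zeta,\qquad\tau=\sqrt{N^{-1}\log N}.
\]
Then $\varrho\tau e^{i\varrho}\to2\pi e^{i\zeta}$, $e^{i\varrho}=o(\tau)$ and
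$1/N=o(e^{i\varrho})$. Normalize $f$ by $\norm f\le N^{n-1}$.

\emph{Solution of the system.} For given $u$, solve \eqref{eq-Y} by iteration.
Each step gains a factor $O(1/N)$ in the supremum norm. We obtain
\begin{equation}\label{eq-ynorm}
 \norm y\le C\Bigl(1+(\log N)^{-1/2}\sum_{k\text{ real}}\abs{u_k}
 +N^{-1/2}\abs u\Bigr)
\end{equation}
and $v_j=\sum_ks_{jk}u_k+F_j$. The term $F_j$ comes from $f$. It is
$O((\log N)^{-1/2})$ for real $j$ and $O(N^{-1/2})$ otherwise. Note that
\[
 \int_0^1p_{n-2}(x)e^{-sx}\,dx\sim\sqrt{\pi s^{-1}\log\abs s},\qquad
 s\to\infty,\quad\abs{\arg s}\le\pi/4,
\]
and that $p_{n-2}$ is bounded near $x=1$. So the first iteration gives
$s_{jk}=\delta_{jk}e^{i\varrho}+O(1/N)$ if $j$ and $k$ are both real, and
$s_{jk}=O(\tau/N)$ otherwise. If both are nonreal, then more precisely
\begin{equation}\label{eq-born}
 s_{jk}=\frac{i\ve_j}{n\varrho\ve_k^2}\int_0^1p_{n-2}(x)
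 e^{i\varrho(\ve_k-\ve_j)x}dx+O(N^{-2})\quad\text{for }k<q'\le j,
\end{equation}
and $s_{jk}=O(N^{-2})$ for the other nonreal pairs.

\emph{Reduction to $q$ unknowns.} Put $c_j=u_{q'+j}$ for $0\le j<q$, and $c_j=0$
for the other integers $j$. The equations \eqref{eq-exbc} with $k<q'$ determine
\[
 u_k=c_k+c_{k+q-q'}+O\bigl(\abs{e^{i\varrho}c_0}+\abs c/N+1\bigr),
 \qquad0\le k<q'.
\]
The equations with $k=q'+j$, $0\le j<q$, read
\begin{equation}\label{eq-rows}
 v_j+v_{j+q'-q}-v_{j+q'}+\kappa_j\varrho^{-1}c_{(j+1)\bmod q}=O(\abs v/N),
\end{equation}
where the $\kappa_j$ are constants of modulus $1$. After substitution this is a
linear system for $c_0,\dots,c_{q-1}$, holomorphic in $\zeta$.

In the row $j=0$ the coefficient of $c_0$ is $(\vartheta+o(1))e^{i\varrho}$,
where $\vartheta=3$ for even $n$ and $\vartheta=1$ for odd $n$. Apart from this
coefficient and the displayed terms $\kappa_j\varrho^{-1}$, all contributions to
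the matrix are $O(\tau/N)$. The right-hand side is $O((\log N)^{-1/2})$ for
$j=0$ and $O(N^{-1/2})$ for $j\ge1$.

We need one more coefficient, that of $c_1$ in the row $q-1$. By
\eqref{eq-born} it equals
\[
 -s_{n-1,1}-s_{n-1,1+q'-q}+O(N^{-2})=\varrho^{-1}\tau(\omega+o(1)),
\]
with a constant $\omega\ne0$. Indeed, for even $n$ the two summands coincide.
For odd $n$ their arguments differ in the limit by
$\frac{4\pi}n+\frac\pi{2n}$, which is less than $\pi$ because $n\ge5$.

\emph{The limiting system.} Replace $c_1$ by the unknown $c_1'=\tau c_1$.
Multiply the row $j=0$ of \eqref{eq-rows} by $\varrho\tau$, and the other rows by
$\varrho$. All right-hand sides become $O(\sqrt N)$. Up to $o(1)$ in the
coefficients, the left-hand sides become
\[
 2\pi\vartheta e^{i\zeta}c_0+\kappa_0c_1',\qquad
 \kappa_jc_{j+1}+O(1)c_1'\quad(1\le j\le q-2),\qquad
 \kappa_{q-1}c_0+\omega c_1'.
\]
So the determinant tends, locally uniformly in $\zeta$, to a nonzero constant
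multiple of $2\pi\vartheta\omega e^{i\zeta}-\kappa_0\kappa_{q-1}$. Let $\zeta_0$
be a zero of this function. By Hurwitz's theorem, for large $N$ the disc
$\abs{\zeta-\zeta_0}<1$ contains a point for which $\varrho^n$ is an eigenvalue.

On the circle $\abs{\zeta-\zeta_0}=1$ the system is uniquely solvable, and its
unknowns are $O(\sqrt N)$. Hence $u_k=O(\sqrt N)$ for real $k$, and
$\abs u=O(\sqrt N/\tau)$. By \eqref{eq-ynorm},
\[
 N^{n-1}\norm{(L-\varrho^n)^{-1}}\le C\sqrt{N/\log N}.
\]
Integration of the resolvent over the image of the circle gives the required
projector $P_N$.

\subsection{Order $n=3$.}
Take $l(y)=D^3y$, $\gamma(t)=t^{-1}$ and $\mu(t)=1-t$. Then $\cB$ contains a
nonzero pair supported in $\{1\}\times\{2\}$, so $L\notin(R)$. Let
$\varrho=2\pi N+\zeta$, $\abs\zeta\le1$, and $\norm f\le N^2$. By \eqref{eq-Y},
\[
 v_0=e^{i\zeta}u_0+O(1),\qquad v_k=O(e^{-cN})u_k+O(1),\quad k=1,2.
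\]
Use the unknowns $u_0$, $u_1'=u_1/\varrho$ and $u_2'=u_2/\varrho$, and divide the
equation \eqref{eq-exbc} with $k=1$ by $\varrho$. The right-hand sides are
$O(1)$, and the left-hand sides tend to
\[
 u_0+\ve_1u_2',\qquad u_1'-u_2',\qquad e^{i\zeta}u_0+\ve_1u_2'.
\]
The limiting determinant is a nonzero multiple of $e^{i\zeta}-1$. So there is an
eigenvalue with $\abs\zeta<1$. On $\abs\zeta=1$ we have $u_0=O(1)$ and
$u_1,u_2=O(N)$, whence $\norm y\le C\sqrt N$. Integration over the circle
completes the proof of theorem \ref{thm-2}. \qed

\end{document}
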